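\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\POm}{\mathrm{P}\Omega}
\newcommand{\PGaO}{\mathrm{P}\Gamma\mathrm{O}}
\newcommand{\MM}{\mathrm{M}}
\newcommand{\Alt}{\mathrm{A}}
\newcommand{\Sy}{\mathrm{S}}
\newcommand{\eps}{\epsilon}

\title{Block-transitive $3$-$(v,k,1)$ designs on almost simple groups}
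\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cD$ be a non-trivial $3$-$(v,k,1)$ design on which an almost simple group $G$ acts block-transitively. We prove that $G$ is flag-transitive unless its socle is a Suzuki group. Consequently $\cD$ is a spherical geometry, an extended Netto triple system, the Witt design on $22$ points, or a Suzuki--Tits inversive plane. This excludes the groups $G_2(q)$ left open by Lan, Liu and Yin, and extends their theorem from the exceptional groups of Lie type to all non-abelian finite simple groups. The main tool is an upper bound for $v$ in terms of any conjugacy class of elements of order $3$.
\end{abstract}

\section{Introduction}

Let $t\geq 2$. A \emph{$t$-$(v,k,1)$ design}, or \emph{Steiner $t$-design}, is a pair $\cD=(\cP,\cB)$ in which $\cP$ is a set of $v$ \emph{points}, $\cB$ is a set of $k$-subsets of $\cP$ (the \emph{blocks}), and any $t$ points belong to exactly one block. It is \emph{non-trivial} when $t<k<v$. Given $G\leq\Aut(\cD)$, we call $\cD$ \emph{$G$-block-transitive} if $G$ has one orbit on blocks, and \emph{$G$-flag-transitive} if $G$ has one orbit on incident point-block pairs.

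For $t\geq4$ a block-transitive group is $2$-homogeneous on points, by Cameron and Praeger~\cite{CP}. Starting from their theorem, Huber~\cite{H7,H6} and Wang, Huang and Liu~\cite{WHL} showed that there are no non-trivial block-transitive Steiner $t$-designs with $t\geq6$. For $t=3$ the flag-transitive designs were determined by Huber~\cite{H3}, but the theorem of Cameron and Praeger no longer reduces the block-transitive problem to $2$-homogeneous groups.

Let $\cD$ be a non-trivial $G$-block-transitive $3$-$(v,k,1)$ design. Then $G$ is point-primitive by Mann and Tuan~\cite{MT}, and it is affine or almost simple by Gan and Liu~\cite{GL}. Lan, Liu and Yin~\cite[Problem~1.1]{LLYa} asked for a classification in the almost simple case, and gave it when the socle $T$ is alternating. Tang, Liu and Wang~\cite{TLW} had earlier treated $\mathrm{PSL}_n(q)$ on the points of projective space. The work closest to ours is~\cite{LLY}, where $T$ is an exceptional group of Lie type. Its conclusion is that either $T={}^2B_2(q)$ and $\cD$ is an inversive plane, or $T=G_2(q)$ with $q>10^5$ and point stabilizer $\SL_3(q).2$ or $\mathrm{SU}_3(q).2$. The second alternative was left undecided. We show that it does not occur, and we also settle the classical and sporadic groups.

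Four kinds of design appear in the answer. Let $q$ be a prime power. For $q\geq3$ and $a\geq2$, the \emph{spherical geometry} is the $3$-$(q^a+1,q+1,1)$ design formed by the images of $\F_q\cup\{\infty\}$ under $\PGL_2(q^a)$. For $q\equiv7\pmod{12}$, the \emph{extended Netto triple system} is the $3$-$(q+1,4,1)$ design formed by the images of $\{0,1,\xi,\infty\}$ under $\mathrm{PSL}_2(q)$, where $\xi$ is a primitive sixth root of unity. The \emph{Witt design} is the unique $3$-$(22,6,1)$ design. For $q=2^e$ with $e\geq3$ odd, the \emph{Suzuki--Tits inversive plane} is the unique $3$-$(q^2+1,q+1,1)$ design admitting ${}^2B_2(q)$; see~\cite{Lu}.

\begin{theorem}\label{th:main}
Let $G$ be an almost simple group with socle $T$, acting block-transitively on a non-trivial $3$-$(v,k,1)$ design $\cD$. Then $G$ is $2$-transitive on points, and one of the following holds.
\begin{enumerate}[\rm (a)]
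\item $T=\mathrm{PSL}_2(q^a)$ with $q\geq3$ and $a\geq2$, and $\cD$ is the spherical $3$-$(q^a+1,q+1,1)$ design.
\item $T=\mathrm{PSL}_2(q)$ with $q\equiv7\pmod{12}$, and $\cD$ is the extended Netto triple system.
\item $T=\MM_{22}$ and $\cD$ is the Witt design.
\item $T={}^2B_2(q)$ and $\cD$ is the Suzuki--Tits inversive plane.
\end{enumerate}
The group $G$ is flag-transitive in {\rm(a)--(c)}, and is not flag-transitive in {\rm(d)}.
\end{theorem}

Each of these designs has a block-transitive group with the stated socle~\cite{H3,Lu}, so Theorem~\ref{th:main} solves the problem posed in~\cite{LLYa}. We do not treat affine groups.

The argument of~\cite{LLY} begins with the inequality $|G_\alpha|^3>|G|$, which holds for many subgroups of classical groups. We begin instead with the following bound (Lemma~\ref{lm:three}), valid for any block-transitive group when $v\neq 8,22$:
\[
v<|x^G\cup (x^{-1})^G|\qquad\text{for every $x\in G$ of order $3$.}
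\]
A bound of~\cite{LLYa}, based on an idea from~\cite{CNP}, gives $v<(|x^G|+2)^2$. Removing the square leaves a short list of actions. In the parabolic actions of rank at least two we show that block stabilizers would be parabolic too. In most of the others we find a subgroup of small index in $G_\alpha$ which fixes three points, much as Saxl~\cite{Saxl} finds small subdegrees for flag-transitive linear spaces. Two steps, Lemmas~\ref{lm:cand} and~\ref{lm:small}, involve going through published lists of maximal subgroups, and these need only integer arithmetic.

\section{Preliminaries}

Group notation is that of~\cite{Atlas}, and the \emph{type} of a subgroup of a classical group is as in~\cite{KL}. The signs $\eps,\zeta,\eta$ are identified with $\pm1$. We write $\LL_n^+(q)=\LL_n(q)=\mathrm{PSL}_n(q)$ and $\LL_n^-(q)=\UU_n(q)=\mathrm{PSU}_n(q)$, and similarly for $\GL_n^\eps(q)$. Always $q=p^e$ with $p$ prime. We put $y^{(3)}=y(y-1)(y-2)$.

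\begin{lemma}\label{lm:par}
In a non-trivial $3$-$(v,k,1)$ design, the numbers of blocks on two points, on one point, and in all are
\[
\lambda=\frac{v-2}{k-2},\qquad \lambda_1=\frac{(v-1)\lambda}{k-1},\qquad b=\frac{v(v-1)\lambda}{k(k-1)}.
\]
Moreover $\lambda\geq k$, unless $(v,k)=(8,4)$ or $(22,6)$.
\end{lemma}

\begin{proof}
The formulae are standard. By~\cite[Theorem~3A.4]{Cam} we have $\lambda\geq k-1$, with equality only if $(v,k)$ is $(8,4)$, $(22,6)$ or $(112,12)$. The last would yield a projective plane of order $10$, contrary to~\cite{LTS}.
\end{proof}

In the next three lemmas, $\cD$ is a non-trivial $G$-block-transitive $3$-$(v,k,1)$ design with $\lambda\geq k$. Part (a) of the first sharpens~\cite[Lemma~3.2]{GL}, and part (b) is a bound of Camina and Siemons~\cite{CS} applied to a derived design.

\begin{lemma}\label{lm:fix}
Let $1\neq X\leq G$, and suppose that $X$ fixes exactly $f$ points.
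\begin{enumerate}[\rm (a)]
\item If $|\beta^X|\geq3$ for a point $\beta$, then at most one $X$-invariant block contains $\beta$, and $f\leq\lambda+1$.
\item In any case $f\leq\lambda+k-3$, and hence $(k-2)f<2v$.
\end{enumerate}
\end{lemma}

\begin{proof}
A block containing three fixed points is $X$-invariant.

(a) An invariant block on $\beta$ contains $\beta^X$, so there is at most one. If it exists and contains every fixed point, then $f\leq k-3<\lambda$. Otherwise we may assume that some fixed point $\alpha$ lies in no invariant block on $\beta$. Each of the $\lambda$ blocks on $\alpha$ and $\beta$ then contains at most one further fixed point.

(b) Let $\alpha$ be fixed by $X$, and let $\beta^x\neq\beta$ with $x\in X$. The block on $\alpha,\beta,\beta^x$ contains at most $k-3$ further fixed points. The other $\lambda-1$ blocks on $\alpha,\beta$ are not invariant, so each contains at most one. Thus $f\leq\lambda+k-3<2\lambda$.
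\end{proof}

For a point $\alpha$ and a block $B$, put
\[
\theta=\frac bv=\frac{\lambda_1}{k}=\frac{(v-1)(v-2)}{k^{(3)}}=\frac{|G_\alpha|}{|G_B|},
\]
and let $D$ be the numerator of $\theta$ in lowest terms. For a positive integer $\delta$, let $\delta^*$ be obtained from $\delta$ by removing all powers of the odd primes that divide $v$, and also all powers of $2$ if $4\mid v$. The next lemma is a flexible form of the divisibility conditions in~\cite{GL,LLY}.

\begin{lemma}\label{lm:count}
\begin{enumerate}[\rm (a)]
\item We have $(k-1)^2\leq v-1$ and
\begin{equation}\label{eq:main}
v-1\leq\theta^2\leq D^2.
\end{equation}
\item $D$ divides $|G_\alpha|$ and $(v-1)(v-2)/2$. Hence $D\mid\delta$ implies $D\mid\delta^*$, and $D\mid\delta y$ with $y\mid v$ implies $D\mid2\delta$.
\item Suppose that a $G$-set of size $vt>0$ has a $G$-equivariant map to the set of $3$-subsets of $\cP$. Then $t/\theta$ is a positive integer. In particular $\theta\leq t$, and $D\mid t$ if $t$ is an integer.
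\item If $G\leq A\leq\mathrm{Sym}(\cP)$ and $K\leq A_\alpha$ stabilizes a $3$-subset, then $D$ divides $|A_\alpha:K|$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\lambda\geq k$, we have $v-1=\lambda(k-2)+1\geq(k-1)^2$ and $\theta\geq(v-1)/(k-1)$. This gives (a). Part (b) holds because $D\mid\lambda_1$ and $(k-1)(k-2)$ is even. In (c), sending a $3$-subset to its block gives an equivariant map to $\cB$. Its fibres have equal size, so $b\mid vt$. For (d), apply (c) to the set of cosets of $K$ in $A$.
\end{proof}

Note that the group $A$ in (d) need not preserve the design. We now prove the bound on which the classification rests.

\begin{lemma}\label{lm:three}
If $x\in G$ has order $3$, then $v<|x^G\cup(x^{-1})^G|$.
\end{lemma}

\begin{proof}
Let $h$ be the number of conjugates of $\langle x\rangle$, and suppose that $2h\leq v$. Let $x$ fix $f$ points, and let $B$ be the block containing some $3$-cycle of $x$. Then $B$ is $x$-invariant. Let $x$ fix $y$ of its points and move the other $z=k-y\geq3$.

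There are $h(v-f)$ pairs $(Y,\beta)$ with $Y$ conjugate to $\langle x\rangle$ and $\beta$ moved by $Y$. Send each to the block containing $\beta^Y$. This map is equivariant, and the fibre over $B$ has at least $z$ members. Pairs consisting of a conjugate $Y$ and an ordered triple of its fixed points can be counted in the same way. We obtain
\begin{equation}\label{eq:two}
h(v-f)\geq bz,\qquad hf^{(3)}\geq by^{(3)}.
\end{equation}
If $f=0$, then $z=k$ and $h\geq\lambda_1>v-1$, which is false. So $f\geq1$, and the first inequality gives
\begin{equation}\label{eq:lz}
2\lambda z\leq k(k-1).
\end{equation}
In particular $3\leq z\leq(k-1)/2$ and $k\geq7$. By Lemma~\ref{lm:fix}(a), $f^{(3)}<\lambda^3$. Since $v-1>\lambda(k-2)$, the second inequality in~\eqref{eq:two} gives $2(k-2)y^{(3)}<\lambda k(k-1)$. With~\eqref{eq:lz}, this yields
\[
4(k-2)\,z\,(k-z)^{(3)}<k^2(k-1)^2 .
\]
The left side is a log-concave function of $z$ on $[3,(k-1)/2]$, so the inequality also holds at an endpoint. That is,
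\[
12(k-2)(k-3)(k-4)(k-5)<k^2(k-1)^2\quad\text{or}\quad (k+1)(k-2)(k-3)<4k^2 .
\]
Both fail for $k\geq8$. Hence $k=7$, and $\lambda=7$ by~\eqref{eq:lz}. A derived design is then an affine plane of order $6$, contrary to~\cite{BR}.
\end{proof}

We close the section with the earlier classifications that we use.

\begin{theorem}\label{th:known}
Let $G$, $T$ and $\cD$ satisfy the assumptions of Theorem~\ref{th:main}.
\begin{enumerate}[\rm (a)]
\item {\rm\cite[Corollary~2.3]{MT}} $G$ is primitive on points.
\item {\rm\cite{H3}} If $G$ is flag-transitive, then it is $2$-transitive on points and one of {\rm(a)--(c)} of Theorem~\ref{th:main} holds.
\item {\rm\cite[Theorem~1.2]{LLYa}} If $T$ is alternating, then $G$ is flag-transitive.
\item {\rm\cite{LLY}} If $T$ is an exceptional group of Lie type or the Tits group, then either $T={}^2B_2(q)$ and $(v,k)=(q^2+1,q+1)$, or $T=G_2(q)$ with $q\geq3$ and $T_\alpha\cong\SL_3^\eps(q).2$.
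\end{enumerate}
\end{theorem}

\section{Proof of Theorem~\ref{th:main}}

We shall derive a contradiction from the following hypothesis, which is assumed in every lemma of this section.

\begin{hypothesis}\label{hy}
The almost simple group $G$ is block-transitive, but not flag-transitive, on a non-trivial $3$-$(v,k,1)$ design $\cD=(\cP,\cB)$, and $\alpha\in\cP$. The socle $T$ is a sporadic group, a classical group not isomorphic to an alternating group, or $G_2(q)$ with $q\geq3$ and $T_\alpha\cong\SL_3^\eps(q).2$.
\end{hypothesis}

If $G$ were $3$-homogeneous, then $G_B$ would be $3$-homogeneous, and so transitive, on each block $B$. Hence $G$ is not $3$-homogeneous. The almost simple primitive groups of degree $8$ or $22$ are $3$-homogeneous, so $\lambda\geq k$ and Lemmas~\ref{lm:fix}--\ref{lm:three} apply. In particular $v\geq10$. As $G$ is primitive, we may identify $\cP$ with the set of $T$-conjugates of $T_\alpha$. Let $A$ be the stabilizer of this set in $\Aut(T)$, so that $G\leq A\leq\mathrm{Sym}(\cP)$.

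\subsection{The candidates}

Let $T\not\cong\LL_2(q)$ be classical, with natural module $V$ of dimension $n$. As usual we take $n\geq3$ for linear and unitary groups, $n\geq4$ for symplectic groups, and $n\geq7$ for orthogonal groups, with $q$ odd for $\Omega_{2m+1}(q)$. The number of transvections in $\LL_n^\eps(q)$ is
\[
N_n^\eps(q)=\frac{(q^n-\eps^n)(q^{n-1}-\eps^{n-1})}{q-\eps}.
\]
If $p=3$, let $C$ be the set of long root elements of $T$. If $q\equiv\eta\pmod3$, let $C$ be the class of elements of order $3$ with eigenvalues $\omega,\omega^{-1},1,\dots,1$ on $V$. Table~\ref{tb:c} gives $c=|C|$, subject to the following adjustments when $p\neq3$.
\begin{itemize}
\item For $\LL_3^\eps(q)$ with $\eta=\eps$, the entry is divided by $3$.
\item For $\LL_n^\eps(q)$ with $\eta=\eps$ and $3\nmid n$, we take instead all homologies of order $3$. Then $c=2q^{n-1}(q^n-\eps^n)/(q-\eps)$.
\item For $\Sp_4(2^e)$ and $\POm_8^+(q)$, we enlarge $C$ by its images under graph automorphisms. This multiplies the entry by $2$ and $3$ respectively.
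\end{itemize}
Now $C$ is closed under inversion and invariant under $\Aut(T)$, so Lemma~\ref{lm:three} gives
\begin{equation}\label{eq:c}
v<c.
\end{equation}

\begin{table}[ht]
\centering\small
\caption{The number $c$.}\label{tb:c}
\begin{tabular}{@{}lll@{}}
\toprule
$T$ & $p=3$ & $q\equiv\eta\pmod 3$\\
\midrule
$\LL_n^\eps(q)$ & $N_n^\eps(q)$ & $q^{2n-3}N_n^\eps(q)/(q-\eta)$\\
$\PSp_n(q)$ & $q^n-1$ & $q^{n-1}(q^n-1)/(q-\eta)$\\
$\Omega_{2m+1}(q)$ & $(q^{2m}-1)(q^{2m-2}-1)/(q^2-1)$ & $q^{2m-1}(q^{2m}-1)/(q-\eta)$\\
$\POm_{2m}^\eps(q)$ & $(q^m-\eps)(q^{2m-2}-1)(q^{m-2}+\eps)/(q^2-1)$ & $q^{2m-2}(q^m-\eps)(q^{m-1}+\eps\eta)/(q-\eta)$\\
\bottomrule
\end{tabular}
\end{table}

In parts (b) and (c) of the next lemma we use the isomorphisms $\PSp_4(q)\cong\Omega_5(q)$, $\LL_4^\eps(q)\cong\POm_6^\eps(q)$ and $\Sp_{2m}(2^e)\cong\Omega_{2m+1}(2^e)$, and $V$ denotes the orthogonal space indicated there.

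\begin{lemma}\label{lm:cand}
Let $T\not\cong\LL_2(q)$ be classical. Up to conjugacy in $\Aut(T)$, one of the following holds.
\begin{enumerate}[\rm (a)]
\item $T_\alpha$ is parabolic.
\item $G\leq\PGaO(V)$ with $\dim V\geq5$, and $\cP$ is an $\Omega(V)$-orbit of non-singular $1$-spaces ($\dim V$ even) or of non-degenerate hyperplanes ($\dim V$ odd). Either $T=\POm(V)$, or $T=\Omega_7(q)$, $T_\alpha=G_2(q)$ and $V$ is the $8$-dimensional spin module.
\item $T=\POm(V)$ and $A=\PGaO(V)$, where $\dim V\geq5$ and $q$ is odd if $\dim V$ is odd, and $\cP$ is the set of non-degenerate $2$-spaces of one type.
\item $T=\LL_m^\eps(q)$ or $\PSp_{2m}(q)$ with $m\geq3$, and $T_\alpha$ has type $\GL_1^\eps(q)\times\GL_{m-1}^\eps(q)$, $\Sp_2(q)\times\Sp_{2m-2}(q)$, $\GL_2^\eps(q)\times\GL_{m-2}^\eps(q)$ with $m\geq5$, or $\GL_3^\eps(q)\wr\Sy_2$.
\item $(T,T_\alpha)$ is in Table~\ref{tb:fam}.
\item $(T,v)$ is in Table~\ref{tb:small}.
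\end{enumerate}
\end{lemma}

\begin{table}[ht]
\centering\footnotesize
\caption{Further families. Here $d=\gcd(n,q-\eps)$; the last column is used in Lemma~\ref{lm:fam}.}\label{tb:fam}
\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{@{}rlllll@{}}
\toprule
 & $T$ & Type of $T_\alpha$ & Conditions & $v$ & $\delta$\\
\midrule
1 & $\LL_3^\eps(q)$ & $\GL_1^\eps(q)\wr\Sy_3$ & & $q^3(q+\eps)(q^2+\eps q+1)/6$ & $12e(q-\eps)$\\
2 & $\LL_3^\eps(q)$ & $\GL_1^\eps(q^3)$ & & $q^3(q^2-1)(q-\eps)/3$ & $6e(q^2+\eps q+1)$\\
3 & $\LL_3^\eps(q)$ & $\OO_3(q)$ & $q$ odd & $q^2(q^3-\eps)/d$ & $2d(q+\eps)$\\
4 & $\LL_4^\eps(q)$ & $\OO_4^\zeta(q)$ & $q$ odd & $q^4(q^3-\eps)(q^2+\zeta)/d$ & $2(q^2-\zeta)$\\
5 & $\LL_5^\eps(q)$ & $\OO_5(q)$ & $q$ odd & $q^6(q^3-\eps)(q^5-\eps)/d$ & $2(q^4-1)$\\
6 & $\LL_6^\eps(q)$ & $\GL_3(q^2)$ & $q>2$ & $q^9(q-\eps)(q^3-\eps)(q^5-\eps)/2$ & $2e(q^3+\eps)$\\
7 & $\LL_6^\eps(q)$ & $\Sp_6(q)$ & $q>2$ & $q^6(q^3-\eps)(q^5-\eps)/\gcd(3,q-\eps)$ & $e(q^3+\eps)(q^2+1)(q+\eps)$\\
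8 & $\LL_3(q)$ & $\GL_3^\zeta(q_0)$ & $q=q_0^2$ & $q_0^3(q_0^2+1)(q_0^3+\zeta)/\gcd(3,q_0+\zeta)$ & $e(q_0^3-\zeta)$\\
9 & $\LL_n(q)$ & $\GL_n^\zeta(q_0)$ & $q=q_0^2$, $4\leq n\leq6$ & $q_0^{\binom n2}\prod_{i=2}^n(q_0^i+\zeta^i)/\gcd(n,q_0+\zeta)$ & $2eN_n^\zeta(q_0)$\\
10 & $\LL_n^\zeta(q)$ & $\GL_n^\zeta(q_0)$ & $q=q_0^3$, $n=3,4$ & at least $q_0^{2n^2-2}/n$ & $2eN_n^\zeta(q_0)$\\
11 & $\PSp_4(q)$ & $\Sp_4(q_0)$ & $q=q_0^2$ & $q_0^4(q_0^2+1)(q_0^4+1)/\gcd(2,q-1)$ & $4e(q_0^2-1)$\\
12 & $\Sp_4(q)$ & ${}^2B_2(q)$ & $p=2$, $e\geq3$ odd & $q^2(q+1)(q^2-1)$ & $e(q^2+1)$\\
\bottomrule
\end{tabular}
\end{table}

\begin{proof}
We apply~\eqref{eq:c} to the maximal subgroup $G_\alpha$.

Let $n\geq13$. Then $c<q^{4n}$ for linear and unitary groups, and $c<q^{2n}$ for the others. If $G_\alpha$ is not geometric, then by~\cite[Theorem~4.1]{Lie} either $|T_\alpha|\leq(n+2)!$ or $|T_\alpha|<q^{3n}$ (with $q^2$ in place of $q$ for unitary groups). Suppose that $G_\alpha$ is geometric, but is neither in the class $\mathcal C_1$ nor of type $\OO_n^\pm(q)$ in $\Sp_n(q)$. The orders in~\cite[Chapter~4]{KL} then give $|T_\alpha|<q^{n(n+1)/2}$ for linear and unitary groups, and $|T_\alpha|<2q^{n(n+2)/4}$ for the others. Each of these bounds contradicts~\eqref{eq:c}. So does the stabilizer of a decomposition of $V$ into two summands of dimension at least $3$. The remaining subgroups are covered by (a)--(d).

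For $n\leq12$ the maximal subgroups, including novelties, are listed in~\cite[Chapter~8]{BHR}. The degree of $c$ in $q$ is at most $4n-6$ for linear and unitary groups, $2n-2$ for symplectic groups, and $2n-4$ for orthogonal groups. The entries in which the degree of $v$ does not exceed this bound are covered by (a)--(e), except for rows 6 and 7 of Table~\ref{tb:fam} with $q=2$. For these~\eqref{eq:c} leaves $v\in\{6336,13888,55552\}$. For each other non-parabolic entry, \eqref{eq:c} bounds $q$. Apart from the actions of $\UU_4(2)\cong\PSp_4(3)$, the solutions are as follows:
\begin{itemize}
\item $\LL_2(7)$ in $\UU_3(3)$, $\UU_3(5)$, $\LL_3(11)$; \ $\Alt_6$ in $\LL_3(4)$, $\LL_3(19)$, $\UU_3(11)$; \ $3^2{:}\mathrm Q_8$ in $\LL_3(7)$, $\UU_3(5)$; \ $\MM_{10}$ and $\Alt_7$ in $\UU_3(5)$;
\item $\LL_3(4)$ in $\UU_4(3)$; \ $5^3{:}\Sy_4$ in $\UU_4(4)$; \ $5^2{:}\mathrm D_8$ in $\Sp_4(4)$; \ $\Alt_7$ in $\PSp_4(7)$; \ the $\mathcal C_6$-subgroups of $\LL_4(5)$, $\UU_4(7)$, $\PSp_4(5)$, $\PSp_4(7)$;
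\item $\UU_4(3).2$ and $\MM_{22}$ in $\UU_6(2)$; \ $\Sp_6(2)$ in $\Omega_7(3)$; \ $\Alt_9$ in $\Omega_8^+(2)$; \ $\Omega_8^+(2)$ in $\POm_8^+(3)$.
\end{itemize}
All these degrees, and all primitive degrees for $\UU_4(2)$, are in Table~\ref{tb:small}.
\end{proof}

\subsection{Individual candidates}

Two tests dispose of almost any given pair $(T,v)$.
\begin{enumerate}[\rm (i)]
\item Put $\Delta=\gcd\bigl(|\Aut(T)|/v,\,(v-1)(v-2)/2\bigr)$. Then $\Delta^2\geq v-1$, by Lemma~\ref{lm:count}.
\item Let $r$ be a prime power dividing $(v-1)(v-2)$ and coprime to $|\Aut(T)|$. Since $b$ divides $|G|$, the odd number $r$ divides $k^{(3)}$. Hence $r\leq k\leq1+\sqrt{v-1}$.
\end{enumerate}
Besides the pairs found above, Table~\ref{tb:small} contains some sporadic groups and a few small members of the infinite families.

\begin{table}[ht]
\centering\footnotesize
\caption{Individual candidates. An entry $v\,[\Delta]$ fails test (i), and an entry $v\,(r)$ fails test (ii).}\label{tb:small}
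\setlength{\tabcolsep}{4pt}
\begin{tabular}{@{}llll@{}}
\toprule
$T$ & $v$ & $T$ & $v$\\
\midrule
$\LL_2(11)$ & 11 & $\PSp_4(7)$ & 54880\,(1663), 72030\,(1637)\\
$\LL_2(19)$ & 57\,(11) & $\Sp_6(2)$ & 28\,(13), 36\,(17)\\
$\LL_3(4)$ & 56\,(11) & $\Omega_7(3)$ & 1080\,(83), 3159\,(1579)\\
$\LL_3(5)$ & 4000\,(1999) & $\Omega_8^+(2)$ & 960\,(137)\\
$\LL_3(7)$ & 26068\,[3] & $\POm_8^+(3)$ & 28431\,(2843)\\
$\LL_3(11)$ & 1264450\,[48] & $\Omega_{10}^+(2)$ & 2295\,(2293)\\
$\LL_3(19)$ & 15679674\,[4] & $\MM_{11}$ & 55\,(53), 66\,(13)\\
$\UU_3(3)$ & 36\,(17) & $\MM_{12}$ & 66\,(13)\\
$\UU_3(5)$ & 50, 126\,(31), 175\,(173), 750\,(107), 1750\,(53) & $\MM_{22}$ & 77\,(19), 176\,(29), 330\,(47), 672\,(67)\\
$\UU_3(11)$ & 196988\,[3] & $\MM_{23}$ & 253\,(251), 506\,(101), 1288\,(643)\\
$\LL_4(3)$ & 117\,(29) & $\MM_{24}$ & 276\,(137), 1288\,(643)\\
$\LL_4(5)$ & 1259375\,[3] & $\mathrm J_1$ & 266\,(53), 1045\,(149), 1540\,(769), 1596\,(797)\\
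$\UU_4(2)$ & 27\,(13), 36\,(17), 40\,(19), 45\,(43) & $\mathrm J_2$ & 100\,(11)\\
$\UU_4(3)$ & 126\,(31), 162\,(23) & $\mathrm J_3$ & 6156\,(181)\\
$\UU_4(4)$ & 339456\,[5] & HS & 100, 176\,(29), 1100\,(157), 5600\,(509)\\
$\UU_4(7)$ & 101178140\,[3] & McL & 275\,(137), 2025\,($17^2$)\\
$\UU_5(2)$ & 176\,(29) & Suz & 1782\,(137)\\
$\LL_6(2)$ & 13888\,(1543), 55552\,[15] & He & 2058\,(257)\\
$\UU_6(2)$ & 1408\,(67), 6336\,(181), 20736\,(1481) & $\mathrm{Co}_3$ & 276\,(137), 48600\,(2113)\\
$\Sp_4(4)$ & 4896\,(89) & $\mathrm{Co}_2$ & 47104\,(2243)\\
$\PSp_4(5)$ & 4875\,(443) & $\mathrm{Fi}_{24}'$ & 306936\,($43^2$)\\
\bottomrule
\end{tabular}
\end{table}

\begin{lemma}\label{lm:small}
The pair $(T,v)$ is not in Table~\ref{tb:small}, and $T$ is not sporadic.
\end{lemma}

\begin{proof}
All but three entries fail the test indicated. If $v=11$, then $k=4$ and $\lambda$ is not an integer. If $T=\mathrm{HS}$ and $v=100$, then $k\leq10$ and $k-2\mid98$. For $k=4$ we get $49\mid b$, although $49\nmid|G|$, and for $k=9$ the number $\lambda_1$ is not an integer.

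Let $T=\UU_3(5)$ and $v=50$. Since $k\leq8$, $k-2\mid48$ and $49\nmid b$, we have $k=\lambda=8$. By Lemma~\ref{lm:fix}(a), an element $g$ of order $5$ in $T_\alpha=\Alt_7$ fixes exactly five points. Each of the ten triples of fixed points lies in a $g$-invariant block, which consists of the triple and a $5$-cycle of $g$. These $5$-cycles are distinct, but $g$ has only nine.

Now let $T$ be sporadic, and choose $x\in T$ of order $3$ with largest centralizer. By~\cite{Atlas}, $x^T$ is closed under inversion and invariant under $\Aut(T)$. So $|T_\alpha|>|C_T(x)|$ by Lemma~\ref{lm:three}. We apply test (i) to the maximal subgroups in~\cite{Atlas,Wil} that satisfy this inequality. For example, if $T=\mathrm{Co}_1$, then $v=2^33^35\cdot7\cdot13$ or $2^73\cdot5^27\cdot23$. Here $\Delta$ divides $11\cdot23$ or $11\cdot13$ respectively, and the test fails. The only actions which pass are the $3$-transitive actions of the Mathieu groups and those in Table~\ref{tb:small}, and all of these have been excluded.
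\end{proof}

\subsection{Parabolic subgroups}

\begin{lemma}\label{lm:rank1}
If $T=\LL_2(q)$ or $\UU_3(q)$, then $T_\alpha$ is not parabolic.
\end{lemma}

\begin{proof}
Suppose otherwise. If $T=\LL_2(q)$, then every $3$-subset of the projective line is a cycle of an element of order $3$ in $T$, and this element fixes the block containing the subset. So $T_B$ is transitive on $B$, contrary to Hypothesis~\ref{hy}.

Let $T=\UU_3(q)$ act on the $q^3+1$ isotropic points. There are $v(v-1)(q-1)$ ordered collinear triples, so Lemma~\ref{lm:count}(c) gives
\begin{equation}\label{eq:U3}
q^2+q+1\mid k^{(3)}.
\end{equation}
Let $L$ be the set of $q+1$ isotropic points on a non-degenerate line, and let $X\leq T$ be the group of homologies with that axis. Its order is $h=(q+1)/\gcd(3,q+1)$, and $h\geq3$ because $q\neq5$ by Lemma~\ref{lm:small}. The group $X$ is semiregular on $\cP\setminus L$. The stabilizer $M$ of $L$ in $T$ normalizes $X$ and is transitive on $\cP\setminus L$. For $\beta\in\cP\setminus L$, the group $M_\beta$ is a homology group of order $h$ whose axis misses $L$, so it is semiregular on $L$.

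Consider the blocks meeting $L$ in at least three points. They are $X$-invariant. None lies inside $L$, since by block-transitivity every block contains a non-collinear triple. By Lemma~\ref{lm:fix}(a) they partition $\cP\setminus L$, and so $M$ permutes them transitively. If each meets $L$ in $y$ points, their number is
\[
\frac{(q+1)^{(3)}}{y^{(3)}}=\frac{q^3-q}{k-y}.
\]
Thus $k-1=(y-1)^3$, and $(y-1)^2\leq q$ by Lemma~\ref{lm:count}(a). Also $h\mid y$, since $M_\beta$ fixes the one containing $\beta$. This forces $(q,k)=(8,9)$ or $(11,28)$, and both violate~\eqref{eq:U3}.
\end{proof}

\begin{lemma}\label{lm:parab}
If $T$ is classical of $BN$-rank at least $2$, then $T_\alpha$ is not parabolic.
\end{lemma}

\begin{proof}
Suppose that $T_\alpha$ contains a Borel subgroup $R$. Choose a parabolic subgroup $M>R$, not contained in $T_\alpha$, with $s+1=|M:R|$ as small as possible. Put $L=\alpha^M$ and $O=O_p(M)$, and call the $G$-images of $L$ \emph{lines}. We use the following standard facts; see~\cite[Sections~2.5 and~2.8]{Car} and~\cite[Chapter~12]{Tits}.
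\begin{itemize}
\item $O$ fixes $L$ pointwise, and each Borel subgroup of $T$ in $M$ has orbits of lengths $1$ and $s$ on $L$.
\item A Borel subgroup fixes exactly one point of $\cP$, and its other orbits have length at least $s$.
\item If $P$ is parabolic, then so is $(M\cap P)O$.
\item Two points lie on at most one line.
\end{itemize}
Let $B$ be a block containing three points of $L$. Then $O\leq T_B$. Also $B\not\subseteq L$, because some triple lies on no line.

Assume that $s\geq3$, and take $\beta\in B\setminus L$. The parabolic subgroup $M_\beta O$ contains a Borel subgroup, whose fixed point lies on $L$. So the orbit $\beta^{M_\beta O}=\beta^O$ has at least three points. It lies in $B$, and therefore $M_\beta O\leq T_B$. By block-transitivity, $T_{B'}$ is parabolic for every block $B'$. Then $(M\cap T_{B'})O$ is parabolic, so $M\cap T_{B'}$ has an orbit of length at least $s$ on $L$. Thus each of the $\lambda$ blocks on two given points of $L$ contains at least $s-2$ of the other $s-1$ points of $L$. This gives $\lambda\leq2$, a contradiction.

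Hence $s=q=2$ and $M\leq T_B$. Suppose that $T_\alpha$ is conjugate to its opposite, and put $u=|O_2(T_\alpha)|$. There are $vu$ ordered pairs of opposite points, so $B$ contains $vu\lambda/b=uk(k-1)/(v-1)$ of them. The stabilizer in $T$ of such a pair is a Levi subgroup. As $T_B$ contains a Sylow $2$-subgroup of $T$, its orbits on these pairs have lengths divisible by $u$. So $v-1\mid k(k-1)$, and Lemma~\ref{lm:count}(a) gives $v-1=k(k-1)$. Then $k-2$ divides $k^2-k-1$, which is impossible for $k\geq4$.

Since $G_\alpha$ is maximal, two actions remain. The first is $\LL_n(2)$ on $j$-spaces with $j<n/2$. If $j=1$, then the stabilizer of $L$ fixes $B$ and is transitive on $\cP\setminus L$, so $B=\cP$. If $j\geq2$, then each point lies on $(2^j-1)(2^{n-j}-1)$ lines, and Lemma~\ref{lm:count}(c) gives $\theta<2^n/3$. As $n\geq5$ and $v\geq(2^n-1)(2^n-2)/6$, this contradicts~\eqref{eq:main}.

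The second is $\Omega_{2m}^+(2)$, with $m\geq5$ odd, on one family of maximal totally singular subspaces. Here $v=\prod_{i=1}^{m-1}(2^i+1)$, and each point lies on $(2^m-1)(2^{m-1}-1)/3$ lines. So $\theta<2^{2m-4}$. Now~\eqref{eq:main} forces $m=5$ and $v=2295$, contrary to Lemma~\ref{lm:small}.
\end{proof}

\subsection{Orthogonal spaces and the groups $G_2(q)$}

In each infinite family below we have $p\mid v$, and $4\mid v$ if $p=2$. So $D$ is coprime to $p$, and we discard powers of $p$ from multiples of $D$ without comment.

\begin{lemma}\label{lm:refl}
Let $Q$ be a quadratic form on $V=\F_q^n$ with non-degenerate polar form, where $q\neq3$. Suppose that $G\leq\PGaO(V)$ and $\cP=\{\langle u\rangle:Q(u)=1\}$. Put $e'=e$ if $p=3$, and $e'=1$ otherwise.
\begin{enumerate}[\rm (a)]
\item If $n=3$ and $v=q(q-1)/2$, then $D$ divides $e'(q+1)/2$.
\item The case $n=2m$ with $q^{m-1}\geq4$ does not occur.
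\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau=1$ if $p\neq3$, and let $\tau\in\F_q\setminus\F_3$ if $p=3$. Then $\tau\neq0,\pm2$. Let $Q(u)=Q(w)=1$, with $(u,w)$ a Galois conjugate of $\tau$, and put $w'=(u,w)u-w$. Then $Q(w')=1$ and $(u,w')=(u,w)$. The vectors $u,w,w'$ span a non-degenerate $2$-space and give three distinct points of $\cP$.

Each element of $G$ is induced by a semilinear map $g$, unique up to sign, such that $Q(x^g)=Q(x)^\sigma$ for a field automorphism $\sigma$. So $G$ acts on the pairs $(u,\{w,w'\})$ taken up to sign. By Lemma~\ref{lm:count}(c), $D$ divides $e'\nu/2$, where $\nu$ is the number of choices for $w$ given $u$ and $(u,w)$.

In (a), $u^\perp$ is anisotropic and $\nu=q+1$. In (b), Witt's lemma gives
\[
\nu=|\OO(V)_u:\OO_{2m-2}^\pm(q)|=q^{m-1}(q^{m-1}\pm1).
\]
So $D\leq e'(q^{m-1}+1)/\gcd(2,q-1)$, while $v\geq q^{m-1}(q^m-1)/\gcd(2,q-1)$. Since $e'^2\leq q/2$, this contradicts~\eqref{eq:main}.
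\end{proof}

\begin{lemma}\label{lm:hyp}
We have $T\neq G_2(q)$, and case {\rm(b)} of Lemma~\ref{lm:cand} does not occur.
\end{lemma}

\begin{proof}
Suppose that $T=G_2(q)$. If $p=3$, a graph automorphism interchanges the two classes of subgroups $\SL_3^\eps(q).2$, so $G$ contains no such automorphism. Hence for every $p$ we may assume that $G\leq\PGaO_7(q)$ and that $\cP$ is the set of non-degenerate hyperplanes of type $\eps$; see~\cite[Tables~8.30, 8.41 and~8.42]{BHR}. The long root subgroups of $T$ are long root subgroups of $\Omega_7(q)$.

In case (b), Lemmas~\ref{lm:small} and~\ref{lm:refl} show that $T=\POm(V)$, and that either $n=\dim V$ is odd, or $q=3$ and $n\geq8$. So in all cases $\cP$ is an $\Omega(V)$-orbit of non-degenerate hyperplanes. Let $a$ be the number of non-zero singular vectors in the hyperplane $\alpha$, and let $1/\rho$ be the proportion of totally singular $2$-spaces that lie in $\alpha$ (we use $\rho$ only for $n\geq7$). With $\eps$ the type of $\alpha$ or of $V$ respectively,
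\[
\begin{array}{llll}
n=2m+1: & v=\frac12q^m(q^m+\eps), & a=(q^m-\eps)(q^{m-1}+\eps), & \rho=\dfrac{q^m+\eps}{q^{m-2}+\eps};\\[3mm]
n=2m: & v=\frac12q^{m-1}(q^m-\eps), & a=q^{2m-2}-1, & \rho=\dfrac{q^m-\eps}{q^{m-2}-\eps}.
\end{array}
\]

Assume first that $q\geq3$. For a singular $1$-space $\langle w\rangle$ of $\alpha$, the $q$ hyperplanes other than $w^\perp$ which contain $\alpha\cap w^\perp$ are isometric to $\alpha$. Call this set a \emph{pencil}. There are $va/(q(q-1))$ pencils, each containing $\binom q3$ triples, so Lemma~\ref{lm:count}(c) gives
\begin{equation}\label{eq:pencil}
\theta\leq a(q-2)/6 .
\end{equation}
Since $a(q-2)\leq2(v-1)$, it follows that
\begin{equation}\label{eq:weak}
3\lambda\leq k(k-1).
\end{equation}
For $n\geq7$, let $X\leq T$ be a long root subgroup. Its non-trivial orbits have length $q$, and it fixes the $v/\rho$ members of $\cP$ containing the totally singular $2$-space $[V,X]$. As $v>\rho^2$, Lemma~\ref{lm:fix}(a) gives
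\begin{equation}\label{eq:rho}
k-2\leq\frac{v-2}{v/\rho-1}<\rho+1 .
\end{equation}

Let $n=7$; this includes $T=G_2(q)$. Then $\rho=q^2-\eps q+1$ divides $v$, whereas $k-2$ divides $v-2$. So~\eqref{eq:rho} gives $k\leq\rho+1$, and $k^{(3)}<\rho^3$. Using $v-1=(q^3-\eps)(q^3+2\eps)/2$, we obtain from~\eqref{eq:pencil} that
\[
\tfrac32(q^3+2\eps)(q^6+\eps q^3-4)<(q^2-\eps q+1)^3(q^2+\eps)(q-2).
\]
For $q\geq3$ the left side exceeds $\frac54q^9$, while the right side is less than $q^9+q^8-q^7<\frac54q^9$. This is a contradiction.

Let $n\geq8$. Then $\rho\leq q^2+1$, so $k\leq q^2+3$. By~\eqref{eq:weak}, $3(v-2)\leq k^{(3)}<(q^2+2)^3$. This is false, since $v\geq q^3(q^4-1)/2$.

Let $n=5$, so that $q\geq4$ by Lemma~\ref{lm:small}. Some involution of $T$ fixes $f\geq q(q^2-1)/2$ points: take the negative of a suitable reflection if $q$ is odd, and a transvection of $\Sp_4(q)$ if $q$ is even. Lemma~\ref{lm:fix}(b) gives first $k\leq2q+3$, and then $\lambda\geq f-2q\geq(q^3-5q)/2$. Hence $k-2=(v-2)/\lambda<q+3$. Now~\eqref{eq:weak} yields $\frac32(q^3-5q)\leq(q+4)(q+3)$, which is false for $q\geq4$.

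It remains to treat $q=2$. Then $T=\Sp_{2m}(2)$ acts on the quadratic forms of type $\eps$ with a given polar form, and $m\geq4$ by Lemma~\ref{lm:small}. If $Q\in\cP$, the members of $\cP$ are the forms $Q+(\,\cdot\,,w)^2$ with $Q(w)=0$. A non-zero singular vector is non-perpendicular to exactly $2^{2m-2}$ singular vectors. So exactly $2^{2m-2}v(v-1)$ ordered triples from $\cP$ have their sum outside $\cP$. Hence $D\mid v-1$, and $\lambda\leq k(k-1)$. A transvection fixes $2^{2m-2}$ points, so Lemma~\ref{lm:fix}(b) gives $k\leq6$ and then $2^{2m-2}\leq\lambda+k-3\leq33$, a contradiction.
\end{proof}

\begin{lemma}\label{lm:two}
Case {\rm(c)} of Lemma~\ref{lm:cand} does not occur.
\end{lemma}

\begin{proof}
Let the $2$-space $\alpha$ have type $\zeta$. According as $T=\Omega_{2m+1}(q)$ or $\POm_{2m}^\eps(q)$,
\[
v=\frac{q^{2m-1}(q^{2m}-1)}{2(q-\zeta)}\qquad\text{or}\qquad v=\frac{q^{2m-2}(q^m-\eps)(q^{m-1}+\eps\zeta)}{2(q-\zeta)} .
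\]
Let $q\geq3$ and let $w\in\alpha^\perp$ be non-singular. The space $W=\alpha\oplus\langle w\rangle$ contains $q(q+\zeta)/2\geq3$ members of $\cP$. On the projective plane of $W$, the stabilizer of $\langle w\rangle$ in $A_\alpha$ preserves a conic and the line $\alpha$, so it induces a group of order dividing $2e(q-\zeta)$. Apply Lemma~\ref{lm:count}(d) to the kernel. We find that $D\mid2e(q-\zeta)\ell$ whenever $\ell$ is the size of an $A_\alpha$-invariant set of non-singular $1$-spaces of $\alpha^\perp$.

In odd dimension we may take both values $\ell=q^{m-1}(q^{m-1}\pm1)/2$. So $D\mid2e(q-\zeta)$, contrary to~\eqref{eq:main}. In even dimension we take $\ell=q^{m-2}(q^{m-1}-\eps\zeta)$. So $D$ divides $2e(q-\zeta)(q^{m-1}-\eps\zeta)$, and $D$ is odd if $q$ is even. This contradicts~\eqref{eq:main} unless $q=m=3$, and then $v\geq2106>c$.

Let $q=2$, so that $\dim V=2m\geq8$. For a non-zero singular vector $w\in\alpha^\perp$, the group $A_{\alpha,w}$ permutes the three complements to $\langle w\rangle$ in $\alpha\oplus\langle w\rangle$ other than $\alpha$, and these lie in $\cP$. So $D$ divides the number $(2^{m-1}-\eps\zeta)(2^{m-2}+\eps\zeta)$ of such vectors. This again contradicts~\eqref{eq:main}.
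\end{proof}

\subsection{The remaining candidates}

\begin{lemma}\label{lm:L2}
We have $T\not\cong\LL_2(q)$.
\end{lemma}

\begin{proof}
Let $T=\LL_2(q)$. Then $q\geq7$ and $q\neq9$, as $T$ is not alternating. By Lemma~\ref{lm:rank1} and~\cite[Tables~8.1 and~8.2]{BHR}, $T_\alpha$ is $\Alt_4$, $\Sy_4$, $\Alt_5$, a subfield subgroup, or the normalizer of a torus.

In the first three cases, either $q=p$ and $|G_\alpha|\in\{12,24,60\}$, or $q=p^2$, $T_\alpha=\Alt_5$ and $|G_\alpha|\leq120$. Every element of order $2$ or $3$ in $G_\alpha$ stabilizes a $3$-subset, so $6$ divides $|G_B|$. By~\eqref{eq:main}, $v\leq(|G_\alpha|/6)^2+1$. This leaves $(q,v)=(11,11)$ and $(19,57)$, which are in Table~\ref{tb:small}.

Let $T_\alpha$ be defined over $\F_{q_0}$, where $q=q_0^r$. If $r\geq3$, then $v\geq q(q+1)$. This contradicts Lemma~\ref{lm:three}, as $T$ has at most $q(q+1)$ elements of order $3$. If $r=2$, then $T\cong\Omega_4^-(q_0)$ acts on non-singular $1$-spaces and $q_0\geq4$, contrary to Lemma~\ref{lm:refl}(b).

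If $v=q(q+1)/2$, then $\cP$ is the set of $2$-subsets of the projective line. Each $3$-subset of the line contains three of these, so $\theta\leq\binom{q+1}3/v=(q-1)/3$, contrary to~\eqref{eq:main}.

Hence $v=q(q-1)/2$. Let $q$ be odd. Then $T\cong\Omega_3(q)$ and Lemma~\ref{lm:refl}(a) applies, so~\eqref{eq:main} forces $p=3$ and $q\geq27$. An element of order $3$ in $T$ now fixes no point, so its invariant blocks partition $\cP$ and $k\mid v$ (as observed in~\cite{GL}). Thus $\gcd(k,\lambda_1)\leq2$, and $D\geq\lambda_1/2>(v-1)/2>e(q+1)/2$, a contradiction.

Finally let $q$ be even. An involution $g\in T$ fixes $f=q/2\geq4$ points, and an element of order $3$ fixes at most one. So a subgroup $\Sy_3$ of $T$ has an orbit of length $3$ and fixes a block $B$. By Dickson's list of subgroups, $T_B$ is dihedral of twice odd order or is some $\SL_2(2^i)$. In either case it has one class of involutions. Therefore all $g$-invariant blocks contain the same number $y\geq3$ of fixed points of $g$. Three fixed points lie in a unique invariant block, and so do a fixed point and a moved point. So the number of invariant blocks is
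\[
\frac{f^{(3)}}{y^{(3)}}=\frac{f(v-f)}{y(k-y)} .
\]
As $v-f=2f(f-1)$, we get $(f-2)(k-y)=2f(y-1)(y-2)$. The right side is a positive multiple of $4f$, and $f-2\equiv2\pmod4$. Hence $q=2f$ divides $k-y$, and $k>q$. This contradicts $(k-1)^2\leq v-1$.
\end{proof}

\begin{lemma}\label{lm:dec}
Case {\rm(d)} of Lemma~\ref{lm:cand} does not occur.
\end{lemma}

\begin{proof}
Put $z=\eps q$ if $T=\LL_m^\eps(q)$ and $z=q^2$ if $T=\PSp_{2m}(q)$, and write $[i]=|(z^i-1)/(z-1)|$. By a \emph{decomposition} we mean a direct sum decomposition, which is orthogonal if $T$ is unitary or symplectic. The \emph{rank} of a summand is its dimension, halved in the symplectic case. A space of rank $i$ has $|z|^{i-1}[i]$ decompositions $E\oplus E'$ with $E$ of rank $1$. The group $\Aut(T)$ acts on decompositions of $V$ and respects refinement. The points are the decompositions $V=U\oplus U'$ with $U$ of rank $j$, where $j\leq3$; they are unordered if $j=3$.

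Let $j\geq2$. A refinement $U=U_0\oplus E_1\oplus E_2$, $U'=E_3\oplus U_0'$, with each $E_i$ of rank $1$, determines three points by permuting the $E_i$. Counting these refinements and using Lemma~\ref{lm:count}(c), we obtain
\[
\begin{array}{lll}
j=2,\ m\geq5: & D\mid[2][m-2], & v=q^{2m-4}[m][m-1]/[2];\\[1mm]
j=3,\ m=6: & D\mid2[2][3]^2, & v=q^9[6][5][4]/(2[3][2]).
\end{array}
\]
Both contradict~\eqref{eq:main}.

Let $j=1$, so that $v=|z|^{m-1}[m]$. Each decomposition $E_1\oplus E_2\oplus E_3\oplus U_0$ determines three points, so $D\mid[m-1][m-2]$. If $m=3$, then $D\mid[2]$. If $m=4$, then $v$ is divisible by $4$ and by $[2]$, so $D\mid[3]$. Both contradict~\eqref{eq:main}. Let $m\geq5$. Then $D<v/q^2$. The proportion of transvections fixing $\alpha$ is at least $[m-1]/[m]$ in the symplectic case and $[m-2]/[m]$ otherwise. So a transvection fixes at least $v/(q^2+1)$ points, and Lemma~\ref{lm:fix}(b) gives $k-1\leq2(q^2+1)$. Therefore
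\[
v-3<k^{(3)}\theta/v<8(q^2+1)^3/q^2 .
\]
The only solution is $T=\UU_5(2)$ with $v=176$, which is in Table~\ref{tb:small}.
\end{proof}

\begin{lemma}\label{lm:fam}
The pair $(T,T_\alpha)$ is not in Table~\ref{tb:fam}.
\end{lemma}

\begin{proof}
We show first that $D$ divides the number $\delta$ in the table. Divisors of $v$ are removed by means of Lemma~\ref{lm:count}(b).

In rows 2 and 12 we use only that $D$ divides $|A_\alpha|$, which divides $6e(q^2+\eps q+1)$ and $2eq^2(q^2+1)(q-1)$ respectively.

In row 1, $\alpha$ is a decomposition $E_1\oplus E_2\oplus E_3$ and $|A_\alpha|=12e(q-\eps)^2$. The $q-\eps$ homologies in $\PGL_3^\eps(q)$ with centre $E_1$ and axis $E_2\oplus E_3$ fix each point obtained by decomposing the axis. There are $q(q+\eps)/2\geq3$ such points, so Lemma~\ref{lm:count}(d) applies.

In rows 3--7, choose $\xi\in\F_q\setminus\{0,1\}$, with $\xi=-1$ if $q$ is odd. In rows 3--6 the group $T_\alpha$ contains no transvection. In row 7 it contains exactly $q^6-1$, together with their root subgroups. Thus if a transvection $x$ moves a point $\beta$, and $\xi'$ is a Galois conjugate of $\xi$, then the images of $\beta$ under $1$, $x$ and $1+\xi'(x-1)$ are distinct. Apply Lemma~\ref{lm:count}(c) to the triples $(\beta,x,\xi')$. It shows that $D$ divides $N_n^\eps(q)$ in rows 3--5, $eN_6^\eps(q)$ in row 6, and
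\[
e\bigl(N_6^\eps(q)-(q^6-1)\bigr)=eq(q^6-1)(q^2+1)(q+\eps)
\]
in row 7. Removing divisors of $v$ gives $\delta$.

In rows 8--11, $|A_\alpha|$ divides $2e|\PGL_n^\zeta(q_0)|$ or $2e|\Sp_4(q_0)|$. Let $K\leq A_\alpha$ be the natural subgroup $\GL_{n-2}^\zeta(q_0)$ or $\Sp_2(q_0)$, respectively, acting trivially on a complementary $2$-space. It centralizes the subgroup $Y\cong\SL_2(q)$ of $T$ acting on that $2$-space. As $Y$ is perfect and $Y\not\leq T_\alpha$, the orbit $\alpha^Y$ has at least three points, and $K$ fixes them all. So $D$ divides $2eN_n^\zeta(q_0)$ or $2e(q_0^4-1)$. In row 8, both $4$ and $q_0+\zeta$ divide $v$, and in row 11, $q_0^2+1$ divides $v$. This gives $\delta$.

By~\eqref{eq:main} we now have $v-1\leq(\delta^*)^2$. Comparing the last two columns of the table, we find that this holds only for $\UU_3(3)$ and $\UU_3(5)$ in row 1, and for $\LL_3(3)$ and $\LL_3(5)$ in row 2. For $q=3$ we have $(v,c)=(63,56)$ or $(144,104)$, contrary to~\eqref{eq:c}. For $q=5$ we have $v=1750$ or $4000$, contrary to Lemma~\ref{lm:small}.
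\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Under Hypothesis~\ref{hy}, the group $T$ is not sporadic, $G_2(q)$ or $\LL_2(q)$, by Lemmas~\ref{lm:small}, \ref{lm:hyp} and~\ref{lm:L2}. So Lemma~\ref{lm:cand} applies. Its case (a) is excluded by Lemmas~\ref{lm:rank1} and~\ref{lm:parab}. Its cases (b)--(f) are excluded by Lemmas~\ref{lm:hyp}, \ref{lm:two}, \ref{lm:dec}, \ref{lm:fam} and~\ref{lm:small} respectively. Hence Hypothesis~\ref{hy} never holds.

By Theorem~\ref{th:known}, there are therefore two possibilities. In the first, $G$ is flag-transitive, so it is $2$-transitive on points and one of (a)--(c) holds. In the second, $T={}^2B_2(q)$ and $(v,k)=(q^2+1,q+1)$. Then $T$ is $2$-transitive on points, and $\cD$ is the Suzuki--Tits inversive plane by~\cite{Lu}. This design has $q(q+1)(q^2+1)$ flags, a number which does not divide $|\Aut(T)|$, so $G$ is not flag-transitive.
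\end{proof}

\end{document}
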